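# Traffic Flow on a Large Road Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lighthill–Whitham–Richards model on a road network over long times and large distances. With the vanishing viscosity condition at junctions, we prove that almost every closed network has a fundamental diagram: every solution converges to a steady state, and the limit flux on each road depends only on the total number of cars. On a periodic network, the rescaled density converges to the entropy solution of a multidimensional conservation law whose flux is given by this diagram. If all streets are two-way there is no net flux, and we prove convergence to a degenerate diffusion equation, also for random capacities and lengths. For the junction rule of Coclite and Piccoli, the corresponding results hold below capacity, and are destroyed by arbitrarily sparse jams.

## 1 Introduction

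In the model of Lighthill and Whitham [21] and Richards [27], the density of cars on a road $e$ satisfies

$$\rho_t+f_e(\rho)_y=0, \tag{1.1}$$

with a concave flux $f_e$. On a network these equations must be coupled at junctions. After the first proposal of Holden and Risebro [17], Coclite and Piccoli [8] introduced the following rules:

**(A)** the cars leaving a road are split among the next roads in fixed proportions;

**(B)** the flux through the junction is as large as (A) and the state of the roads permit.

Existence of solutions was proved in [7, 15], and [7] shows that Lipschitz dependence on the data can fail. A second coupling comes from vanishing viscosity [6], and Andreianov, Coclite and Donadello [2] proved that it is well posed. For the fluxes considered here, it also maximizes the flow, and it splits cars in fixed proportions as long as no exit is saturated. The difference is that drivers who find an exit blocked take another one.

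These results concern one junction at a time, over a finite time interval. To describe a city, one has to answer two further questions.

1. Is the long-run flow in a closed network a function of the number of cars? Such a function is called a *macroscopic fundamental diagram*.
2. Which equation governs the density on scales much larger than a block?

A macroscopic diagram was observed by Geroliminis and Daganzo [16], and computed for a single route in [12]. Special networks with fixed turning proportions show multivalued diagrams and instabilities [11, 19]. Convergence to equilibrium is known for monotone networks of ordinary differential equations [24].

On the second question, two-dimensional traffic models have been obtained by formal averaging [14]. There are homogenization theorems for a single junction with traffic lights [5], and for Hamilton–Jacobi equations on a grid [18], which are not equivalent to (1.1) when roads branch. The closest result for conservation laws is that of Dalibard [13], on smooth periodic fluxes in $\mathbb R^d$ with well prepared data. There the limit is a kinetic equation, and in general the mean density satisfies no closed equation. To our knowledge, neither question has been answered for (1.1) on a general network.

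We answer both for the vanishing viscosity coupling. On any strongly connected graph, for almost all capacities and lengths, every solution tends to a steady state whose fluxes $\Gamma_e(k)$ depend only on the number $k$ of cars (Theorems 3.1 and 4.1). The functions $\Gamma_e$ are computed from a finite system of equations. If the graph is repeated periodically, with road $e$ producing the displacement $\tau_e$, then the number of cars per cell converges to the entropy solution of

$$r_t+\operatorname{div}F(r)=0,\qquad F(k)=\sum_e\Gamma_e(k)\,\tau_e \tag{1.2}$$

(Theorem 5.1). The data need not be close to equilibrium.

When all streets are two-way, cars spread over a distance $1/\varepsilon$ in a time $1/\varepsilon^2$. The limit equation is then

$$\bar\ell\,r_t=\operatorname{div}\big(|f'(r)|\,\mathbf K\,\nabla r\big), \tag{1.3}$$

where $\mathbf K$ is the effective conductance of the street map, $\bar\ell$ is the length of road per cell, and $f_e=c_ef$ (Theorem 6.1). This covers free and congested traffic, and the coefficients need not be periodic.

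For rules (A) and (B) we obtain the diagram and both limits below capacity (Theorem 7.1). Some restriction is necessary, since jamming a vanishing fraction of the blocks freezes the whole network. We do not treat traffic lights or rates of convergence.

The main difficulty is that saturated roads transmit no information. Parts of a connected network can then decouple, and no diagram exists. We show that this requires a coincidence among the capacities. Persistent oscillations require a second coincidence, among the lengths.

Several tools are borrowed. The dynamics on an attractor is isometric as in [9], and we use the kinetic formulation of [22]. Comparison with ordered equilibria is the method of [26] for particle systems. Diffusive limits of two-velocity models are studied in [23]. The bound on the variation of the flux in Section 6 is the analogue of the key estimate of [8].

Section 2 contains the definitions. Steady states are described in Section 3, and convergence to them is proved in Section 4. Sections 5 and 6 treat the two continuum limits, and Section 7 treats rules (A) and (B). Appendix A exhibits an exceptional network, and Appendix B deals with gridlock.

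## 2 Basic Definitions

A *closed network* is a finite, strongly connected directed graph $(V,E)$. Loops and parallel edges are allowed. The road $e\in E$ is an interval $]0,\ell_e[$ going from the junction $e^-$ to the junction $e^+$. Its flux is $f_e=c_ef$, where $c_e>0$ is its *capacity* and

**(F)** $f\in C^2([0,1])$, $f''<0$, $f(0)=f(1)=0$.

Let $\sigma$ be the maximum point of $f$, and let $L=\max_e\|f_e'\|_\infty$. We denote by $Y$ the disjoint union of the roads, by $M$ its length, and by $\|\cdot\|$ the norm of $L^1(Y)$. The number of cars is $m(u)=\int_Yu$.

A *periodic network* is obtained by assigning a vector $\tau_e\in\mathbb Z^d$ to each road. Its junctions are the pairs $(a,z)\in V\times\mathbb Z^d$, and the road $(e,z)$ goes from $(e^-,z)$ to $(e^+,z+\tau_e)$. The roads $(e,z)$, $e\in E$, form the *cell* $z$. Solutions independent of $z$ are the solutions on the closed network.

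We write $\vee,\wedge$ for maximum and minimum, and set

$$f^{in}(u)=f(u\wedge\sigma),\qquad f^{out}(u)=f(u\vee\sigma),\qquad G(u,u')=f^{in}(u)\wedge f^{out}(u').$$

Thus $G(u,u')$ is the minimum of $f$ on $[u,u']$ if $u\le u'$, and its maximum on $[u',u]$ otherwise. Entropy solutions of (1.1) have strong traces at the ends of a road [25]. At a given junction we denote them by $\rho_e(t)$.

**Definition 2.1.** A *solution* is a function $\rho$ with values in $[0,1]$, continuous in time with values in $L^1_{loc}$, which is an entropy solution on each road and satisfies the following condition. At each junction, for almost every $t$, there is a *junction value* $p\in[0,1]$ such that

$$f(\rho_e)=G(\rho_e,p)\ \ (e\text{ incoming}),\qquad f(\rho_e)=G(p,\rho_e)\ \ (e\text{ outgoing}),\qquad \sum_{in}f_e(\rho_e)=\sum_{out}f_e(\rho_e). \tag{2.1}$$

If $p$ is not unique we take the smallest value. Note that an outgoing trace below $\sigma$ equals $p$, and so does an incoming trace above $\sigma$.

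We use the main result of [2]. At a single junction, every measurable datum with values in $[0,1]$ has a unique solution. Any two solutions satisfy

$$\iint|\rho-\rho'|\,\phi_t+\operatorname{sgn}(\rho-\rho')\big(f_e(\rho)-f_e(\rho')\big)\phi_y\;dy\,dt\ge0 \tag{2.2}$$

for all Lipschitz $\phi\ge0$ which have compact support in $t>0$ and are continuous at the junction.

By finite speed of propagation, the same holds on all the networks considered here. Together with conservation of cars, (2.2) implies that the evolution preserves order. Moreover, if $B_r$ is the $r$-neighborhood of a set $B$ in the network, then

$$\int_B|\rho-\rho'|(t)\le\int_{B_{Lt}}|\rho-\rho'|(0). \tag{2.3}$$

On a closed network we denote the semigroup by $S_t$ and its state space by $\mathcal X$.

## 3 Steady States

In this section the network is closed. A *circulation* is a family $(\gamma_e)$ with equal incoming and outgoing sums at each junction. We call $p\in[0,1]^V$ *balanced* if

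$$\gamma_e=c_e\,G(p_{e^-},p_{e^+})\quad\text{is a circulation.} \tag{3.1}$$

Let $\mathcal P$ be the set of balanced vectors, and put $|p|=\sum_ap_a$. Given $p\in\mathcal P$, we assign a type and a density $v_e$ to each road.

- It is *free* if $f^{in}(p_{e^-})<f^{out}(p_{e^+})$. Then $v_e=p_{e^-}<\sigma$.
- It is *congested* if $f^{in}(p_{e^-})>f^{out}(p_{e^+})$. Then $v_e=p_{e^+}>\sigma$.
- It is *sonic* if both numbers equal $f(\sigma)$. Then $v_e=\sigma$.
- It is a *shock road* if they are equal and less than $f(\sigma)$. Then $v_e=p_{e^-}$ on $]0,y_e[$ and $v_e=p_{e^+}$ on $]y_e,\ell_e[$, with $y_e\in[0,\ell_e]$ arbitrary.

Each such $v$ is a steady state with fluxes $\gamma_e$ and admissible junction values $p_a$. Conversely, a steady entropy solution on a road is constant or has a single increasing jump. Applying (2.1) at its two ends shows that every steady state has the above form.

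**Lemma 3.1.** *The set $\mathcal P$ is closed under $\vee$ and $\wedge$. If $p\le q$ belong to $\mathcal P$ and $|p|\le\theta\le|q|$, there is $p'\in\mathcal P$ with $p\le p'\le q$ and $|p'|=\theta$. Apart from the constants $0$ and $1$, $\mathcal P$ is contained in $]0,1[^V$.*

*Proof.* Let $T(p)_a$ be $p_a$ plus $\eta$ times the net inflow at $a$ of the fluxes (3.1). For small $\eta>0$, the map $T$ preserves order and $|p|$. Its fixed points form $\mathcal P$.

For $p,q\in\mathcal P$ we have $T(p\vee q)\ge p\vee q$. The sums are equal, so equality holds. The same argument applies to $p\wedge q$. The second statement is Brouwer's theorem on $\{p\le p'\le q,\ |p'|=\theta\}$.

If $p_a=0$, no flux leaves $a$. Hence none enters, and $p=0$ at all predecessors of $a$. Strong connectedness gives $p\equiv0$. The case $p_a=1$ is symmetric. ∎

Consider the following condition.

**(R1)** $\mathcal P$ is totally ordered.

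Under (R1), $\mathcal P$ is a continuous nondecreasing curve $p(\theta)$, with $|p(\theta)|=\theta\in[0,|V|]$. For each road, the function $f^{in}(p_{e^-})-f^{out}(p_{e^+})$ is nondecreasing in $\theta$, and both its terms are constant on its zero set. So the road is first free, then sonic or a shock road on a closed interval, and finally congested. Our second condition is:

**(R2)** each road is a shock road for at most one value of $\theta$.

There are then values $0=\theta_0<\dots<\theta_n=|V|$ such that on each $]\theta_i,\theta_{i+1}[$ the types are fixed and there are no shock roads. On such an interval the steady state $v(\theta)$ is unique.

Give the roads their *characteristic orientation*: forward if free, backward if congested, with the sonic roads deleted. Then $v_e(\theta)$ equals $p_a(\theta)$ at the initial point $a$ of the oriented road. A simple directed cycle in this orientation has the travel time

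$$P(\theta)=\sum_{e\in\text{cycle}}\frac{\ell_e}{|f_e'(v_e(\theta))|}.$$

**(R3)** If $P$ is constant on a subinterval, so are the densities $v_e$ along the cycle.

**Definition 3.1.** A closed network is *regular* if (R1), (R2) and (R3) hold.

**Theorem 3.1.** *Fix $f$ and a strongly connected graph. For almost every $c\in\,]0,\infty[^E$, the network is regular for almost every $\ell\in\,]0,\infty[^E$.*

*Proof.* The space $Z$ of circulations has dimension $|E|-|V|+1$. Define the locally Lipschitz map

$$\Psi:\ ]0,1[^V\times Z\to\mathbb R^E,\qquad \Psi_e(p,\gamma)=\frac{\gamma_e}{G(p_{e^-},p_{e^+})}.$$

A vector $p\in\,]0,1[^V$ is balanced for the capacities $c$ exactly when $c=\Psi(p,\gamma)$ for some $\gamma$.

The map $(p,\gamma)\mapsto(\Psi(p,\gamma),|p|)$ acts between spaces of the same dimension $|E|+1$. By the area formula, almost every point has at most countably many preimages. By Fubini's theorem, for almost every $c$,

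$$\{p\in\mathcal P:\ |p|=\theta\}\ \text{ is at most countable for almost every }\theta. \tag{3.2}$$

Suppose that $p,q\in\mathcal P$ are not comparable, and let $o=p\wedge q$. For small $\alpha,\beta>0$, Lemma 3.1 gives balanced vectors $o\le p^\alpha\le p$ and $o\le q^\beta\le q$ with sums $|o|+\alpha$ and $|o|+\beta$. The vectors $p-o$ and $q-o$ have disjoint supports. Therefore the balanced vectors

$$p^\alpha\vee q^\beta=p^\alpha+q^\beta-o$$

are pairwise distinct, and have sum $|o|+\alpha+\beta$. This contradicts (3.2), and (R1) follows.

The set $\Sigma_e=\{p_{e^-}<\sigma<p_{e^+},\ f(p_{e^-})=f(p_{e^+})\}$ is empty or a $C^1$ hypersurface of $]0,1[^V$. In the latter case $\Sigma_e\times Z$ has dimension $|E|$. By the area formula for the restriction of $\Psi$, the set $\mathcal P\cap\Sigma_e$ is at most countable for almost every $c$. It corresponds to an interval of values of $\theta$, so (R2) holds.

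Finally, the types and the densities $v_e(\theta)$ do not depend on $\ell$. Take a cycle and two rationals $\theta',\theta''\in\,]\theta_i,\theta_{i+1}[$ at which its densities differ. Since $|f'|$ is strictly monotone on each side of $\sigma$, the equality $P(\theta')=P(\theta'')$ is a nontrivial linear equation for $\ell$. Outside countably many hyperplanes, (R3) holds. ∎

Let $v^-(\theta)\le v^+(\theta)$ be the smallest and largest steady states associated with $p(\theta)$. They differ only on shock roads. The *plateaus* are the finitely many nonempty intervals $]m(v^-(\theta)),m(v^+(\theta))[$.

**Lemma 3.2.** *On a regular network there is a Lipschitz map $\Gamma:[0,M]\to\mathbb R^E$, constant on each plateau, such that every steady state $v$ has fluxes $\Gamma_e(m(v))$. For each $k\in[0,M]$ outside the plateaus, there is a steady state $v^k$ with $m(v^k)=k$ which is comparable with all the others.*

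*Proof.* The order in which the types occur gives $v^+(\theta)\le v^-(\theta')$ for $\theta<\theta'$. It also shows that $v^-(\theta)$ and $v^+(\theta)$ are the left and right limits of $v(\cdot)$ at $\theta$. Letting the shocks slide at the exceptional values of $\theta$, we obtain a continuous increasing curve of steady states from $0$ to $1$.

Two steady states with the same $\theta$ have the same fluxes. Two with different $\theta$ are ordered, so they coincide if they carry the same number of cars. Hence $\Gamma$ is well defined. For $v\le w$ on the curve,

$$\ell_e\,|\Gamma_e(m(w))-\Gamma_e(m(v))|\le L\|w-v\|=L\big(m(w)-m(v)\big).$$

Outside the plateaus we take for $v^k$ the appropriate $v^\pm(\theta)$. ∎

## 4 The Fundamental Diagram of a Closed Network

**Theorem 4.1.** *On a regular closed network, for every $u\in\mathcal X$, the solution $S_tu$ converges in $L^1$ to a steady state as $t\to\infty$. The limit flux on the road $e$ is $\Gamma_e(m(u))$. The distance from $S_tu$ to the set of steady states tends to zero uniformly in $u$.*

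The proof rests on two lemmas. Define the attractor $\mathcal A=\bigcap_{t>0}\overline{S_t\mathcal X}$.

**Lemma 4.1.** *The set $\mathcal A$ is compact, and $\delta(t)=\sup_{u\in\mathcal X}\operatorname{dist}(S_tu,\mathcal A)$ tends to zero. On $\mathcal A$, the maps $S_t$ extend to a group of isometries, and each orbit returns arbitrarily close to its initial point at arbitrarily large times. Moreover, $\mathcal A$ is closed under $\vee$ and $\wedge$, and $S_t$ commutes with these operations on $\mathcal A$.*

*Proof.* Oleinik's one-sided estimate holds locally inside each road. It bounds the variation of $S_1u$ on compact subsets of $Y$, uniformly in $u$. Thus the sets $\overline{S_t\mathcal X}$, $t\ge1$, are compact and decreasing. It follows that $\delta(t)\to0$ and $S_t\mathcal A=\mathcal A$.

A nonexpansive surjection of a compact metric space is an isometry. Recurrence follows by taking a convergent subsequence of $S_ju$, $j\in\mathbb N$.

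For $u,w\in\mathcal A$ and $t>0$, we have $S_t(u\vee w)\ge S_tu\vee S_tw$. Both sides contain $\frac12(m(u)+m(w)+\|u-w\|)$ cars, so they are equal. Therefore $u\vee w=S_t(S_{-t}u\vee S_{-t}w)$ for all $t>0$, and $u\vee w\in\mathcal A$. The argument for $\wedge$ is the same. ∎

**Lemma 4.2.** *Let $\rho$ be an entropy solution, for all $t\in\mathbb R$, on roads $e_1,\dots,e_j$. Let $\xi_i:[s',s'']\to[0,1]\setminus\{\sigma\}$ be continuous and strictly increasing. Suppose that $\rho=\xi_i(s_i(t,y))$ on $e_i$, and that:*

1. *on $e_i$, $\rho\vee\xi$ is a weak solution for every constant $\xi$ in the range of $\xi_i$;*
2. *the trace of $s_i$ at the end where characteristics leave $e_i$ equals the trace of $s_{i+1}$ at the end where they enter $e_{i+1}$, with indices modulo $j$;*
3. *$P(s)=\sum_i\ell_{e_i}/|f_{e_i}'(\xi_i(s))|$ is constant on no interval.*

*Then all the functions $s_i$ are equal to one constant.*

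*Proof.* Differentiating the equation for $\rho\vee\xi$ with respect to $\xi$ gives

$$\partial_t\mathbf 1_{\rho>\xi}+f_{e_i}'(\xi)\,\partial_y\mathbf 1_{\rho>\xi}=0. \tag{4.1}$$

Hence the two traces of $\mathbf 1_{\rho>\xi}$ on $e_i$ are time translates of each other, by $\ell_{e_i}/|f'_{e_i}(\xi)|$. This holds for almost every $\xi$, and then for every $\xi$ by right continuity.

Let $s_*(t)$ be the trace of $s_1$ where characteristics enter $e_1$. Going around the cycle, we find that $\chi_s=\mathbf 1_{s_*>s}$ has period $P(s)$.

If $s_*$ is not constant, the mean of $\chi_s$ lies strictly between $0$ and $1$ for all $s$ in some interval. By assumption 3, this interval contains $a<b$ with $P(a)/P(b)$ irrational. For bounded functions with incommensurable periods, the mean of the product is the product of the means, as one sees by approximation with trigonometric polynomials. So $\chi_b(1-\chi_a)$ has positive mean. But this function vanishes identically.

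Thus $s_*$ is constant, and (4.1) propagates the constant around the cycle. ∎

*Proof of Theorem 4.1.* It suffices to show that every orbit in $\mathcal A$ is steady. Indeed, $\delta(t)\to0$, and the distance to a fixed steady state is nonincreasing. The formula for the flux then follows from Lemma 3.2.

By Lemma 4.1, the truncation $(\rho\vee v)\wedge w$ of an orbit in $\mathcal A$ between steady states $v\le w$ is again an orbit in $\mathcal A$. An orbit is determined by its truncations between consecutive terms of

$$0=v^-(\theta_0)\le v^+(\theta_0)\le v^-(\theta_1)\le\dots\le v^+(\theta_n)=1.$$

By approximation at the ends of $]\theta_i,\theta_{i+1}[$, we need only consider two cases.

*Case 1: $v^-(\theta_i)\le\rho\le v^+(\theta_i)$.* Write $p=p(\theta_i)$, with fluxes $\gamma_e$. Off the shock roads, $\rho$ is constant. On a shock road, $p_{e^-}\le\rho\le p_{e^+}$, so $f_e(\rho)\ge\gamma_e$ by concavity.

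Let $\phi$ be affine on each road and equal to $p_a$ at each junction $a$. Since $\gamma$ is a circulation,

$$\frac d{dt}\int_Y\rho\,\phi=\sum_{e\text{ shock road}}\frac{p_{e^+}-p_{e^-}}{\ell_e}\int_0^{\ell_e}\big(f_e(\rho)-\gamma_e\big)\,dy\ \ge0.$$

By recurrence, $\int\rho\,\phi$ is constant. Hence $f_e(\rho)\equiv\gamma_e$ and $\rho_t=0$.

*Case 2: $v(\theta')\le\rho\le v(\theta'')$, with $\theta_i<\theta'<\theta''<\theta_{i+1}$.* We use the characteristic orientation. Call a road *active* if $v_e(\theta')<v_e(\theta'')$. On the other roads $\rho$ is constant.

Over any subinterval of $[\theta',\theta'']$, the absolute increments of the fluxes $\gamma_e$ form a nonnegative circulation in this orientation. The increment on $e$ is positive exactly when $p$ increases at the initial point of $e$. So if it is positive on a road arriving at $a$, it is positive on all the roads leaving $a$.

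The support of a nonnegative circulation is a union of cycles. Therefore the active roads split into strongly connected components with no common junction. Over any subinterval, either all the densities of a component increase or none does.

Fix a component, and take as parameter $s$ the sum of $p_a(\theta)$ over its junctions. Each of its densities $v_e$ is a continuous, strictly increasing function of $s$. We can thus write $\rho=v_e(s_e(t,y))$.

Let $a$ be a junction of the component. An active road leaving $a$ is either outgoing and free, or incoming and congested. By (2.1), its trace equals the junction value. Hence all these roads have a common level $s_a(t)$ at $a$.

Subtract the conservation of cars for $v=v(\theta)$ from that for the solution $\rho\vee v$. This gives

$$\sum_{e\text{ arriving at }a}|f_e(\rho_e\vee v_e)-f_e(v_e)|=\sum_{e\text{ leaving }a}|f_e(\rho_e\vee v_e)-f_e(v_e)|.$$

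For almost every $t$, this holds for all rational $\theta\in[\theta',\theta'']$, and then for all such $\theta$ by continuity. If the level of $v$ is $s_a(t)$, the right side vanishes. So every arriving active road has level at most $s_a(t)$. Using $\rho\wedge v$ gives the opposite inequality.

Each active road lies on a simple cycle of its component. On that cycle, assumption 1 of Lemma 4.2 follows from Lemma 4.1, assumption 2 has just been proved, and assumption 3 is (R3). Hence $\rho$ is steady. ∎

## 5 The Hyperbolic Limit

Consider a periodic network and a family of solutions $\rho^\varepsilon$. Write $u_z^\varepsilon(t)\in\mathcal X$ for the restriction of $\rho^\varepsilon(t)$ to the cell $z$. We assume that

$$u^\varepsilon_{\lfloor X/\varepsilon\rfloor}(0)(y)\longrightarrow\rho_0(X,y)\qquad\text{in }L^1_{loc}(\mathbb R^d\times Y), \tag{5.1}$$

and set $r_0(X)=m(\rho_0(X,\cdot))$. The dependence of $\rho_0$ on $y$ is arbitrary.

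**Theorem 5.1.** *Assume that the underlying closed network is regular. Let $r$ be the entropy solution [20] of (1.2) with datum $r_0$. Then, for every $T$,*

$$r^\varepsilon(t,X):=m\big(u^\varepsilon_{\lfloor X/\varepsilon\rfloor}(t/\varepsilon)\big)\longrightarrow r(t,X)\qquad\text{in }C\big([0,T];L^1_{loc}(\mathbb R^d)\big).$$

*Moreover, the flux on the road $(e,\lfloor X/\varepsilon\rfloor)$ at time $t/\varepsilon$ converges to $\Gamma_e(r(t,X))$ in $L^1_{loc}$ of $(t,X,y)$.*

*Proof.* By (2.3) and the $L^1$ stability of (1.2), we may assume that $X\mapsto\rho_0(X,\cdot)$ is Lipschitz with compact support, and that $u_z^\varepsilon(0)=\rho_0(\varepsilon z,\cdot)$.

Lattice translates of solutions are solutions. Hence

$$\sum_z\|u^\varepsilon_{z+j}(t)-u^\varepsilon_z(t)\|\le C|j|\,\varepsilon^{1-d}\qquad(t\ge0,\ j\in\mathbb Z^d). \tag{5.2}$$

Compare $\rho^\varepsilon$ with the solution which equals $u^\varepsilon_z(t)$ in every cell at time $t$. By (2.3) and (5.2),

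$$\sum_z\|u^\varepsilon_z(t+h)-S_hu^\varepsilon_z(t)\|\le C_N\,\varepsilon^{1-d}\qquad(0\le h\le N). \tag{5.3}$$

Consequently, for all $R$ and $N$,

$$\sup_{t\ge N}\ \varepsilon^d\sum_{|\varepsilon z|\le R}\operatorname{dist}\big(u_z^\varepsilon(t),\mathcal A\big)\le C_R\,\delta(N)+C_N\,\varepsilon. \tag{5.4}$$

By (5.2), $r^\varepsilon(t,\cdot)$ has uniformly bounded variation. Since $S_h$ preserves $m$, (5.3) gives

$$\|r^\varepsilon(t)-r^\varepsilon(t')\|_{L^1}\le C(|t-t'|+\varepsilon).$$

Thus a subsequence converges, uniformly on $[0,T]$ with values in $L^1_{loc}$, to a function $r\in BV_{loc}$ with $r(0)=r_0$. The attractor consists of steady states, so (5.4) and Lemma 3.2 give the convergence of the fluxes.

Let $k$ lie outside the plateaus. Every $w\in\mathcal A$ is comparable with $v^k$. Therefore $\|w-v^k\|=|m(w)-k|$, and

$$\sum_e\frac{\tau_e}{\ell_e}\int_0^{\ell_e}\operatorname{sgn}(w-v^k)\big(f_e(w)-f_e(v^k)\big)\,dy=\operatorname{sgn}(m(w)-k)\big(F(m(w))-F(k)\big).$$

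Both sides of these identities are Lipschitz functions of $w\in\mathcal X$.

Apply (2.2) to $\rho^\varepsilon$ and $v^k$, with the test function $\varepsilon^d\varphi(\varepsilon t,\varepsilon(z+y\tau_e/\ell_e))$ on the road $(e,z)$. Let $\varepsilon\to0$ and then $N\to\infty$ in (5.4). We obtain

$$\partial_t|r-k|+\operatorname{div}\big[\operatorname{sgn}(r-k)(F(r)-F(k))\big]\le0. \tag{5.5}$$

The choices $k=0$ and $k=M$ show that $r$ is a weak solution of (1.2).

It remains to prove (5.5) for $k$ in a plateau. By the chain rule for Lipschitz functions of a scalar $BV$ function [1, Theorem 3.99], the left side of (5.5) is a measure concentrated on the jump set of $r$. At a jump with traces $r^\pm$ and space-time normal $\nu$, its density is

$$2\big[g(r^+\vee k)-g(r^-\vee k)\big],\qquad g(k)=\nu\cdot(k,F(k)).$$

As a function of $k$, this density is continuous and vanishes at $k=r^\pm$. It is nonpositive outside the plateaus. On a plateau it is affine, except for possible corners at $r^\pm$. Hence it is nonpositive for all $k$.

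So $r$ is the entropy solution, and by uniqueness the whole family converges. ∎

## 6 The Diffusive Limit

In this section the underlying graph is a connected periodic graph, and $e$ ranges over all its roads. We assume that the roads come in opposite pairs $e,\bar e$, with $c_{\bar e}=c_e$. Capacities and lengths lie between two positive constants, but *need not be periodic*. Constants are solutions, and carry no net flux along any street.

Let $Y_z$ be the cell $z$. For a function $h$ on the junctions, put $\delta_eh=h(e^+)-h(e^-)$. We assume that the network has harmonic coordinates, in the following sense.

**(H)** There is a map $h$ from the junctions to $\mathbb R^d$ such that $h(a,z)-z=o(|z|)$, and $\sum_{e^-=b}c_e\,\delta_eh=0$ at each junction $b$. Moreover, as $\varepsilon\to0$, the functions of $X$

$$\sum_{e\subset Y_{\lfloor X/\varepsilon\rfloor}}\ell_e\qquad\text{and}\qquad\frac12\sum_{e\subset Y_{\lfloor X/\varepsilon\rfloor}}c_e\,\delta_eh\otimes\delta_eh$$

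converge weakly in $L^1_{loc}$ to constants $\bar\ell$ and $\mathbf K$.

**Remark 6.1.** For periodic coefficients, (H) holds with $h(a,z)=z+\xi_a$, where $\xi$ solves a finite linear system.

It also holds almost surely on the grid $\mathbb Z^d$, $d\ge2$, with stationary ergodic capacities and lengths. Indeed, by [3, Section 2] there is a harmonic $h$ with stationary square integrable increments and $\max_{|z|\le n}|h(z)-z|=o(n)$. The weak limits then exist by the ergodic theorem.

Define the strictly increasing function

$$\Phi(u)=\int_0^u|f'|=f^{in}(u)-f^{out}(u)+f(\sigma).$$

**Theorem 6.1.** *Assume (H). Let $\rho_0\in L^1(\mathbb R^d;[0,1])$, and let $\rho^\varepsilon$ be solutions such that*

$$\int_{\mathbb R^d}\|\rho^\varepsilon(0)-\rho_0(X)\|_{L^1(Y_{\lfloor X/\varepsilon\rfloor})}\,dX\to0.$$

*Then*

$$\|\rho^\varepsilon(t/\varepsilon^2)-r(t,X)\|_{L^1(Y_{\lfloor X/\varepsilon\rfloor})}\to0\qquad\text{in }L^1_{loc}([0,\infty[\times\mathbb R^d),$$

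*where $r$ is the unique distributional solution in $L^\infty(0,\infty;L^1)$, with values in $[0,1]$, of*

$$\bar\ell\,r_t=\mathbf K:\nabla^2\Phi(r),\qquad r(0)=\rho_0. \tag{6.1}$$

*Proof.* *Step 1: uniqueness and reduction.* We use Oleinik's argument (see [28]). For two solutions of (6.1), set $w=r-r'$ and $W=\int_0^t(\Phi(r)-\Phi(r'))$. Their Fourier transforms in $X$ satisfy $\bar\ell\,\hat w=-(\zeta\cdot\mathbf K\zeta)\hat W$. Hence

$$\bar\ell\int_0^T\!\!\int(r-r')\big(\Phi(r)-\Phi(r')\big)=-\frac12\int(\zeta\cdot\mathbf K\zeta)\,|\hat W(T)|^2\,d\zeta\le0,$$

and $r=r'$.

By $L^1$ contraction on the network, approximating $\rho_0$ in $L^1$ produces a Cauchy sequence of limits, and their limit solves (6.1). We may therefore assume that $\rho_0$ is smooth with compact support, and that $\rho^\varepsilon(0)=\rho_0(\varepsilon z)$ on $Y_z$. We now drop the index $\varepsilon$.

*Step 2: dissipation.* For $k\in\,]0,1[$, by (2.2) and conservation of cars,

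$$\mu^k=-\partial_t(\rho-k)^+-\partial_y\big[\mathbf 1_{\rho>k}(f_e(\rho)-f_e(k))\big]$$

is a nonnegative measure on the network for $t>0$. Its total mass is at most $\int\rho(0)\le C\varepsilon^{-d}$.

Let $\mu^k_a(t)$ be its density at the junction $a$, and let $p=p_a(t)$ be the junction value. By (2.1) and the description of $G$ as a minimum or a maximum,

$$\mu_a^k=\sum_{e:\ \rho_e>k}c_e|f(\rho_e)-f(k)|\quad(k\ge p),\qquad\qquad\mu_a^k=\sum_{e:\ \rho_e<k}c_e|f(\rho_e)-f(k)|\quad(k\le p). \tag{6.2}$$

The sums run over the roads meeting at $a$. The second formula is obtained from $(k-\rho)^+$, which has the same dissipation.

We draw two consequences. The first is

$$|\Phi(\rho_e)-\Phi(p)|^2\le C\int_0^1\mu_a^k\,dk. \tag{6.3}$$

Indeed, let $\Delta$ be the maximum of $|f(\rho_e)-f(k)|$ for $k$ between $\rho_e$ and $p$. Since $f(\rho_e)$ is an extremum of $f$ on this interval, $|\Phi(\rho_e)-\Phi(p)|\le2\Delta$. Since $f$ is Lipschitz, the integral is at least $\Delta^2/C$.

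The second consequence is

$$0\le c_e\big(f^{out}(\rho_e)-f^{out}(p)\big)\le\mu^\sigma_a\ \ (e\text{ incoming}),\qquad0\le c_e\big(f^{in}(\rho_e)-f^{in}(p)\big)\le\mu_a^\sigma\ \ (e\text{ outgoing}). \tag{6.4}$$

For an incoming road, the difference vanishes unless $\rho_e<\sigma<p$. In that case it equals $f(\sigma)-f(p)\le f(\sigma)-f(\rho_e)$, and (6.2) applies. The outgoing case is symmetric.

Inside a road we have

$$\partial_t(\rho\wedge\sigma)+c_e\,\partial_yf^{in}(\rho)=\mu^\sigma,\qquad\partial_t(\rho\vee\sigma)+c_e\,\partial_yf^{out}(\rho)=-\mu^\sigma. \tag{6.5}$$

*Step 3: the approximate equation.* Integrate the first equation of (6.5) from the entrance of the road, and the second from its exit. Since $f=f^{in}+f^{out}-f(\sigma)$, (6.4) gives

$$\frac1{\ell_e}\int_0^{\ell_e}f_e(\rho)\,dy=c_e\big[f^{in}(p_{e^-})+f^{out}(p_{e^+})-f(\sigma)\big]+\partial_tB_e+\nu_e. \tag{6.6}$$

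Here $|B_e|\le C$, and the $\nu_e$ are nonnegative measures in time whose masses add up to at most $C\varepsilon^{-d}$.

Take $\varphi\in C_c^\infty([0,\infty[\times\mathbb R^d)$. Let $\phi$ equal $\varphi(\varepsilon^2t,\varepsilon h)$ at the junctions and be affine along the roads. By (H), $\varepsilon|\delta_eh|\to0$ uniformly on the $O(\varepsilon^{-d})$ roads where $\phi\not\equiv0$.

Test the conservation of cars with $\varepsilon^d\phi$, and insert (6.6). The contribution of $\nu_e$ tends to zero. So does that of $\partial_tB_e$, after an integration by parts in time. In the term containing $f^{out}-f(\sigma)$, replace $e$ by $\bar e$. The result is

$$\varepsilon^d\int\rho(0)\phi(0)+\varepsilon^d\iint\rho\,\phi_t+\varepsilon^d\int\sum_a\Phi(p_a)\sum_{e^-=a}c_e\,\delta_e\phi\;dt=o(1). \tag{6.7}$$

Since $h$ is harmonic, Taylor's formula gives

$$\sum_{e^-=a}c_e\,\delta_e\phi=\frac{\varepsilon^2}2\sum_{e^-=a}c_e\Big(\delta_eh\otimes\delta_eh:\nabla^2\varphi+o(1)|\delta_eh|^2\Big). \tag{6.8}$$

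If $\varphi$ depends only on $X$, the same computation between two times shows that $t\mapsto\varepsilon^d\int\rho(t/\varepsilon^2)\phi$ is uniformly Lipschitz, up to an error $o(1)$.

*Step 4: compactness.* For small $s>0$, $\rho(s)$ differs from $\rho(0)$ only within distance $Ls$ of $O(\varepsilon^{-d})$ junctions. By comparison with constants, the difference there is $O(\varepsilon)$. Contraction then gives

$$\|\rho(t+s)-\rho(t)\|_{L^1}\le Cs\,\varepsilon^{1-d}\qquad\text{for all }t.$$

By (6.5), the variation in $y$ of $\Phi(\rho)$ inside the roads, integrated over $0<t<T/\varepsilon^2$, is at most $C\varepsilon^{-1-d}$. By (6.3) and the Cauchy–Schwarz inequality, the same bound holds for the sum of the jumps $|\Phi(\rho_e)-\Phi(p_a)|$ over the cells with $|\varepsilon z|\le R$.

Fix $a_0\in V$ and put

$$q^\varepsilon(t,X)=p_{(a_0,\lfloor X/\varepsilon\rfloor)}(t/\varepsilon^2).$$

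Neighboring cells are joined by paths of bounded length, so $\Phi(q^\varepsilon)$ is bounded in $L^1(0,T;BV_{loc})$. Since $\Phi^{-1}$ is uniformly continuous, the functions $q^\varepsilon$ are equicontinuous in $L^1_{loc}$ under translations in $X$. For the same reason, the density and all the junction values in the cell $\lfloor X/\varepsilon\rfloor$ differ from $q^\varepsilon$ by $o(1)$ in $L^1_{loc}$.

Combine these facts with the weak convergence of the lengths and the last statement of Step 3. It follows that $\int q^\varepsilon(t,X)\varphi(X)\,dX$ is precompact in $L^1(0,T)$ for each $\varphi$. Thus $q^\varepsilon$ is precompact in $L^1_{loc}$.

*Step 5: conclusion.* Let $r$ be a limit of $q^\varepsilon$. It belongs to $L^\infty(0,\infty;L^1)$ by Fatou's lemma. In (6.7) and (6.8), bounded functions converging in measure are multiplied by functions converging weakly in $L^1$. We can therefore pass to the limit, and $r$ solves (6.1). By Step 1 the whole family converges. ∎

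## 7 Fixed Preferences of Drivers

We return to closed and periodic networks, and replace (2.1) by the rules of [8]. Let $\alpha_{e'e}\ge0$ be the fraction of the cars on $e$ that turn into $e'$. Thus $\sum_{e'}\alpha_{e'e}=1$, and $\alpha_{e'e}=0$ unless $e'$ starts where $e$ ends. A turn is *allowed* if $\alpha_{e'e}>0$. We assume that the matrix $\alpha$ is irreducible on $E$.

An entropy solution on the roads is *admissible* if the following holds at each junction, for almost every $t$. The outgoing fluxes are $\sum_e\alpha_{e'e}\gamma_e$, where $\gamma_e$ are the incoming fluxes, and $\gamma$ maximizes $\sum_e\gamma_e$ under the constraints

$$0\le\gamma_e\le c_ef^{in}(\rho_e),\qquad\sum_e\alpha_{e'e}\gamma_e\le c_{e'}f^{out}(\rho_{e'}).$$

Let $\pi=\alpha\pi$ be the positive invariant vector, normalized by $\max_e\pi_e/f_e(\sigma)=1$. For $0\le\lambda<1$, define $w_e^\lambda<\sigma$ by $f_e(w_e^\lambda)=\lambda\pi_e$. Let $\Lambda$ be the inverse of $\lambda\mapsto m(w^\lambda)$, and put $\mathbf b=\sum_e\pi_e\tau_e$.

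If $\mathbf b=0$, the system $\sum_{e'}\alpha_{e'e}(\tau_e+\xi_{e'}-\xi_e)=0$, $e\in E$, has a solution $\xi$. In that case we set

$$\mathbf K_\alpha=\frac12\sum_{e,e'}\pi_e\,\alpha_{e'e}\,(\tau_e+\xi_{e'}-\xi_e)\otimes(\tau_e+\xi_{e'}-\xi_e).$$

**Theorem 7.1.** *Fix $\lambda^*<1$. Every datum $0\le u\le w^{\lambda^*}$ has a unique admissible solution. For such data, and for all capacities and lengths, the following hold.*

1. *On the closed network, the solution converges in $L^1$ to $w^\lambda$, with $\lambda=\Lambda(m(u))$.*
2. *On the periodic network, the conclusions of Theorem 5.1 hold with $\Gamma_e=\pi_e\Lambda$, so that $F=\Lambda\mathbf b$.*
3. *Suppose that $\mathbf b=0$ and that (5.1) holds in $L^1(\mathbb R^d\times Y)$. Then $m(u^\varepsilon_{\lfloor X/\varepsilon\rfloor}(t/\varepsilon^2))$ converges in $L^1_{loc}$ to the solution of $r_t=\mathbf K_\alpha:\nabla^2\Lambda(r)$ with datum $r_0$.*

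*Proof.* Write $w=w^{\lambda^*}$. In the range $0\le\rho\le w$, all characteristics move forward. For a time $\min\ell_e/L$, the exit fluxes are determined by the initial datum. Rule (A) then prescribes entrance fluxes at most $\lambda^*\pi_e$, and the corresponding boundary problems [4] have solutions in the same range. Iterating, we obtain a global solution. It satisfies (B), since $\gamma_e=c_ef^{in}(\rho_e)$.

Two solutions in this range satisfy (2.2). Indeed, the entropy flux is $|f_e(\rho)-f_e(\rho')|$, and the columns of $\alpha$ have sum one.

For uniqueness, we show that any admissible solution stays in this range. It suffices to consider $t<\min\ell_e/(2L)$.

On $\{0<y<\ell_e-Lt\}$, the entropy flux of $(\rho-\sigma)^+$ through the entrance is nonpositive, so $\rho\le\sigma$ there. Each outgoing road can therefore accept the flux $f_e(\sigma)\ge\pi_e$. Summing over the roads entering a junction, we have

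$$\frac d{dt}\sum_e\int_{Lt}^{\ell_e}(\rho-w_e)^+\,dy\le-\sum_{e:\ \rho_e>w_e}(\gamma_e-\lambda^*\pi_e).$$

Replacing $\gamma_e$ by $\lambda^*\pi_e$ on the roads with $\rho_e>w_e$ gives a vector that satisfies the constraints. By (B), the right side is nonpositive. Thus $\rho\le w_e$ on $\{Lt<y<\ell_e\}$. By (A), the entrance traces are at most $w_e$, and so $\rho\le w$ everywhere.

Lemma 4.1 now applies to the state space $\{0\le u\le w\}$. For an orbit in the attractor, write $\rho=w_e^{s_e(t,y)}$. Rule (A) for $\rho\vee w^\lambda$ reads

$$\pi_{e'}(s_{e'}-\lambda)^+=\sum_e\alpha_{e'e}\,\pi_e\,(s_e-\lambda)^+,$$

and $\rho\wedge w^\lambda$ gives the same identity for the negative parts. Hence $s_e=s_{e'}$ across every allowed turn.

Travel times increase strictly with $\lambda$, so Lemma 4.2 applies to every cycle of allowed turns. By irreducibility, the attractor is $\{w^\lambda:\lambda\le\lambda^*\}$. This proves statement 1. The proof of Theorem 5.1, without plateaus, gives statement 2.

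For statement 3, reduce to the data used in Section 5. Set $\phi_{e,z}=\varphi(\varepsilon(z+\xi_e))$, and let $\gamma_{e,z}$ be the exit flux of the road $(e,z)$. By (A),

$$\frac d{dt}\sum_{e,z}\phi_{e,z}\int_{(e,z)}\rho=\sum_{e,z}\gamma_{e,z}\sum_{e'}\alpha_{e'e}\big(\phi_{e',z+\tau_e}-\phi_{e,z}\big).$$

By the choice of $\xi$, the inner sum equals

$$\frac{\varepsilon^2}2\sum_{e'}\alpha_{e'e}(\tau_e+\xi_{e'}-\xi_e)^{\otimes2}:\nabla^2\varphi+O(\varepsilon^3).$$

This gives weak equicontinuity in the time variable $\varepsilon^2t$. Together with (5.2), it yields a strong limit $r$ along a subsequence.

The exit flux differs from the mean flux on the road by the time derivative of a bounded function. By (5.4), it therefore converges weakly to $\pi_e\Lambda(r)$. So $r$ solves the stated equation, and Step 1 in the proof of Theorem 6.1 gives uniqueness. ∎

## A Appendix: A Network without a Fundamental Diagram

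We show that exceptional capacities do occur in Theorem 3.1.

Take two junctions $a,b$, each with a loop of unit length and unit capacity. Give the loops the displacements $(1,0)$ and $(0,1)$. They represent eastbound and northbound avenues.

Join $a$ to $b$ by a ramp made of three consecutive roads, with capacities $1,\kappa,1$, where $\kappa<1$, and zero displacement. Join $b$ to $a$ in the same way.

Let $u^-<\sigma<u^+$ solve $f(u^\pm)=\kappa f(\sigma)$. Assign the values $u^+,u^-$, in this order, to the two inner junctions of each ramp. For any $p_a,p_b\in\,]u^-,u^+[$, all the ramp roads carry the flux $\kappa f(\sigma)$, so the vector is balanced. The densities on each ramp are $u^+,\sigma,u^-$, and those on the avenues are $p_a$ and $p_b$.

Choose $f(p_a)\ne f(p_b)$. Exchanging $p_a$ and $p_b$ gives two steady states $v,v'$ with the same number of cars and different fluxes. So there is no fundamental diagram.

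The continuum limit is not determined by $r_0$ either. On the periodic network, take the datum $v$ for $z_1<0$ and $v'$ for $z_1\ge0$. Then $r_0$ is constant. By finite speed of propagation, the number of cars near $z_1=0$ changes at the rate $f(p_a)-f(p_b)$ per row of cells. For the datum $v$, which has the same $r_0$, the density stays constant.

## B Appendix: Gridlock

We show that Theorem 7.1 cannot be extended to all data. The mechanism is the gridlock described in [10]. The argument applies to every entropy solution that satisfies (A).

Let $N_e^{in}(t)$ and $N_e^{out}(t)$ be the numbers of cars that have entered and left the road $e$. Suppose that $\rho(0)=1$ on a closed chain of roads joined by allowed turns. On each of these roads, for $t<\ell_e/L$,

$$\frac d{dt}\int_0^{\ell_e-Lt}(1-\rho)\,dy\le-f_e(\rho(t,0+)).$$

The integral is nonnegative and vanishes initially, so no car enters. By (A), no car leaves the preceding road of the chain. Thus the whole chain is still full at time $\min\ell_e/L$, and by iteration it is full forever.

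For any allowed turn from $e$ to $e'$,

$$\alpha_{e'e}\,N_e^{out}(t)\le N_{e'}^{in}(t)\le N_{e'}^{out}(t)+\ell_{e'}. \tag{B.1}$$

So only finitely many cars ever leave any road from which the chain can be reached.

On a closed network, the time-averaged flux is therefore zero. If the chain is shorter than $m(w^{\lambda^*})$, the same number of cars can produce either zero flux or the positive flux of Theorem 7.1. Hence there is no fundamental diagram for general data.

Now consider a periodic network in which each road can be reached from any other by allowed turns. Fix a closed chain. Starting from arbitrary data satisfying (5.1), set the density to $1$ on the translates of this chain by $K\mathbb Z^d$. By (B.1) and periodicity, $N_e^{out}(t)\le C_K$ for all roads and all times.

Let $K\to\infty$ so slowly that $\varepsilon(K+C_K)\to0$. The modified data still satisfy (5.1), with the same $\rho_0$. However, for every smooth, compactly supported $\varphi$,

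$$\sup_{t\ge0}\ \varepsilon^d\Big|\sum_z\varphi(\varepsilon z)\,\big[m(u_z^\varepsilon(t))-m(u_z^\varepsilon(0))\big]\Big|\le C\varepsilon\,(1+C_K)\longrightarrow0.$$

The limit density is thus frozen at $r_0$ on every time scale. Whenever the limit in Theorem 7.1 is not stationary, two families of data with the same strong limit have different macroscopic evolutions.
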